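\documentclass[11pt,a4paper]{amsart}
\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\DD}{\text{\usefont{T2A}{cmr}{m}{n}\CYRD}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sps}{\mathbf{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\BNr}{\widetilde{\operatorname{BN}}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Connectivity constraints on Khovanov and Bar-Natan multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

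\begin{abstract}
We determine how the connectivity of a 4-ended tangle $T$ restricts the slopes in its Khovanov multicurve $\Khr(T)$. Over any field, every rational component has the connectivity of $T$; this was known for components of odd length. A special component with the connectivity of $T$ must split off from the Bar-Natan multicurve $\BNr(T)$. As a first application, we show that the rank of reduced Khovanov homology is a seminorm on the slopes that close $T$ up to a knot, which gives a new skein inequality. As a second application, we reduce mutation invariance of Bar-Natan and unreduced Khovanov homology of knots over a field to a parity condition on special components.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Geography and connectivity}
Fix a field $\kk$. Kotelskiy, Watson and Zibrowius \cite{KWZ} rewrite Bar-Natan's invariant \cite{BN} of a pointed 4-ended tangle $T$ as a complex $\DD(T)$ over a quiver algebra $\B$. They interpret it as a multicurve $\BNr(T)$ on the 4-punctured sphere. The mapping cone of the central element $H$ on $\DD(T)$ gives a second multicurve $\Khr(T)$, which computes reduced Khovanov homology under gluing.

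In \cite{KWZmut}, the same authors show that each component of $\Khr(T)$ is a \emph{rational} curve $\rr_n(s)$ of length $n$ or a \emph{special} curve $\sps_{2n}(s)$ of length $2n$, for some slope $s\in\mathbb{Q}P^1$. Which slopes can occur?

The \textbf{connectivity} of $T$ is the pairing of its four ends by its two open strands. There are three possibilities. The connectivity of a slope $s$ is that of the rational tangle $Q_s$. Rational components of odd length are known to have the connectivity of $T$ \cite{KWZlin,KWZmut}. We remove the restriction on the length.

\begin{theorem}\label{thm:rational}
Over any field, the slope of every rational component of $\Khr(T)$ has the same connectivity as $T$.
\end{theorem}

Components of even length do occur. For instance, if $\operatorname{char}\kk\neq2$, tying a trefoil into the unmarked strand of $Q_0$ produces $\rr_2(0)$.

\subsection{The components of Bar-Natan's invariant}
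For special components, the restriction goes the other way, and it is best stated for $\BNr(T)$. Write $X/f$ for the mapping cone of a central element $f\in\B$ acting on a complex $X$.

\begin{theorem}\label{thm:BN}
Let $T$ have connectivity $e$. Let $X$ be an indecomposable summand of $\DD(T)$, or of $\DD(T)/H^m$ for some $m\geq1$. Then one of the following holds.
\begin{enumerate}
\item $X$ is a special curve whose slope has connectivity $e$.
\item Every component of $X/H$ is either rational with slope of connectivity $e$, or special with slope of connectivity different from $e$.
\end{enumerate}
\end{theorem}

\begin{example}
For the $(2,-3)$-pretzel tangle, $\BNr(T)$ is a single arc \cite{KWZ}, and the connectivity is that of $Q_{1/2}$. The cone has one rational component of slope $\frac12$ and one special component of slope $0$, as in case (2).
\end{example}

\subsection{A skein inequality}
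Let $T(s)$ be the link obtained by gluing the mirror of $Q_s$ to $T$, with its basepoint at the marked end. Put $\Delta(\frac pq,\frac{p'}{q'})=|pq'-qp'|$.

\begin{theorem}\label{thm:norm}
Let the components of $\Khr(T)$ have slopes $s_i$ and lengths $\ell_i$. For every slope $s$ whose connectivity differs from that of $T$,
\[
\dim\Khr(T(s);\kk)=\sum_i\ell_i\,\Delta(s,s_i).
\]
\end{theorem}

The right-hand side is a seminorm in $(p,q)$, where $s=\frac pq$. This has a consequence that does not mention tangles.

\begin{corollary}\label{cor:skein}
Let $K_+$ and $K_-$ be knots related by a crossing change, and let $K_\infty$ be the knot obtained from the unoriented resolution of that crossing. Over any field,
\[
\dim\Khr(K_+)+\dim\Khr(K_-)\;\geq\;2\dim\Khr(K_\infty).
\]
Moreover, if $K_n$ is obtained from a knot by inserting $n$ full twists into two strands, then $\dim\Khr(K_n)$ is a convex function of $n\in\Z$.
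\end{corollary}

The inequality is sharp. At a clasp crossing of the figure-eight knot, it reads $5+1=2\cdot3$.

\subsection{Conway mutation}
It is conjectured in \cite[Section~9]{KWZ} that component-preserving mutation does not change Bar-Natan or Khovanov homology. This is known in characteristic 2 \cite{Bloom,Wehrli,KWZ}, and for reduced Khovanov homology over every field \cite{KWZmut}. The work below was aimed at the unreduced theory over $\mathbb{Q}$. \emph{We do not settle that case.} We prove the following criterion.

\begin{theorem}\label{thm:mutation}
Let $L$ be the union of two pointed 4-ended tangles $T$ and $T'$ of different connectivities, as is the case when $L$ is a knot. Suppose that at least one of $\Khr(T;\kk)$ and $\Khr(T';\kk)$ has no special component $\sps_{2n}(s)$ with $n$ odd and $s$ of the third connectivity. Then all three mutations of $T$ preserve the bigraded $\kk[H]$-module $\BNr(L;\kk)$. Hence they also preserve the unreduced Khovanov homology of $L$ over $\kk$.
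\end{theorem}

The proof identifies what a counterexample must contain: a compact component of $\BNr(T)$ with an odd winding number, whose cone consists only of special curves of the third connectivity. We can neither exclude such a component nor exhibit one.

\subsection{Relationship to other work}
Theorem~\ref{thm:rational} is the Khovanov analogue of a property of Zibrowius's Heegaard Floer multicurves \cite{Zib}. All of our results rest on the classification in \cite{KWZmut}.

The additional input is a sequence of homotopies $u_1,u_2,\dots$ that slide a dot along a strand. The first is the homotopy used by Bar-Natan and Wehrli \cite{Wehrli} for mutation, and by Hedden and Ni \cite{HN} for the module structure on Khovanov homology. The second is a one-strand version of the operator of Gorsky, Hogancamp and Mellit \cite{GHM}, which Sano adapted to Khovanov homology \cite{Sano}. The whole sequence makes explicit the invariance of the module structure at the chain level; compare \cite{HN,LS}. To our knowledge, its application to the geography of multicurves is new.

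\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{Complexes over $\B$}{Complexes over B}}
We follow the conventions of \cite{KWZ}. The marked end $\ast$ is at the top left. The idempotents $\bullet$ and $\circ$ of $\B$ are the horizontal and the vertical crossingless tangles. The algebra is generated by saddles $S$ and dot cobordisms $D_\bullet,D_\circ$, subject to $DS=0=SD$. Put
\[
a=D_\circ,\qquad b=D_\bullet,\qquad c=-S^2.
\]
These elements are central. They satisfy $ab=bc=ca=0$ and $H=a+b+c$.

A dot at the top right, bottom left or bottom right end acts as $a$, $b$ or $H-c$, respectively, and a dot at $\ast$ acts as $0$. We call the connectivity of a tangle $a$, $b$ or $c$ according as $\ast$ is joined to the first, second or third of these ends. In particular, $Q_0=\bullet$ has connectivity $a$.

All complexes are finitely generated and bigraded. We write $[d,g]=dg-(-1)^{h(g)}gd$. A complex is \textbf{minimal} if no entry of its differential has an idempotent component. Every complex is homotopy equivalent to a minimal one.

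\subsection{Results that we use}
The first three facts are from \cite{KWZ}. There, $\mathrm{m}$ denotes the mirror.

\begin{itemize}
\item[(F1)] \emph{Classification} \cite[Theorem~1.5 and Section~5]{KWZ}. Up to homotopy, every complex is uniquely a direct sum of arcs and of compact curves $\gamma_V$ with indecomposable local systems $V$. The complex of a compact curve $\gamma$ is a cyclic graph whose arrows are labelled alternately by powers of $D$ and of $S$. If $\gamma$ and $\gamma'$ are not parallel, then $H_\ast\Mor(\gamma'_W,\gamma_V)$ consists of $\rk V\cdot\rk W$ copies of a bigraded vector space that depends only on the two graded curves.
\item[(F2)] \emph{Gluing} \cite[Sections~3, 4 and~7]{KWZ}. Up to a grading shift, $\Mor(\DD(\mathrm{m}T'),\DD(T))$ is the reduced Bar-Natan complex of $L=T'\cup T$ over $\kk[H]$. Its homotopy type determines the reduced and the unreduced Khovanov homology of $L$ over $\kk$. The multicurve $\Khr(\mathrm{m}T')$ is the mirror of $\Khr(T')$.
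\item[(F3)] \emph{Mutation} \cite[Theorem~9.8]{KWZ}. The three mutations act on $\DD(T)$ by changing the sign of $D_\circ$, of $D_\bullet$, or of both.
\item[(F4)] \emph{Linearity} \cite[Theorem~B and Section~3]{KWZmut}. Up to a grading shift, every component of $\Khr(T)$, that is, of $\DD(T)/H$, is one of the curves $\rr_n(s)$ and $\sps_{2n}(s)$. All generators of $\rr_n(0)$ lie in the idempotent $\bullet$. Up to non-zero scalars on the arrows, $\sps_{2n}(0)$ consists of two copies of the row
\begin{equation}\label{eq:row}
\circ\xrightarrow{S}\bullet\xrightarrow{b}\bullet\xrightarrow{c}\bullet\xrightarrow{b}\cdots\xrightarrow{b}\bullet\xrightarrow{S}\circ
\end{equation}
with $2n$ generators $\bullet$. An arrow labelled $a$ joins each end of the first copy to the same end of the second.
\item[(F5)] \emph{Intersection numbers} \cite[Section~2]{KLMWZ}. Put $A_s=\DD(Q_s)$ and $N_s(X)=\dim H_\ast\Mor(A_s,X)$. Then $A_s/H=\rr_1(s)$. If $Z$ is rational or special, of slope $s'$ and length $\ell$, then
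\[
N_s(Z)=
\begin{cases}
2&\text{if $s=s'$ and $Z$ is rational,}\\
\ell\,\Delta(s,s')&\text{otherwise.}
\end{cases}
\]
This is a count of intersection points between an arc and a compact curve, so it is the same over every field.
\end{itemize}

\subsection{Twisting}
Adding a crossing at two adjacent unmarked ends defines a functor on complexes over $\B$. It commutes with $H$, and it is an equivalence of homotopy categories by the second Reidemeister move. We call a composite $\Phi$ of such functors a \textbf{twist}.

Write $\tau$ for the action of a twist on tangles, slopes and connectivities. Up to grading shifts, $\Phi\DD(T)\simeq\DD(\tau T)$. The action on slopes preserves $\Delta$, and any slope can be moved to $0$.

\begin{lemma}\label{lem:twist}
Let $Z$ be a component of $\Khr(T)$ of slope $s$. Then $\Phi Z$ is a component of $\Khr(\tau T)$ of slope $\tau s$. It has the same length as $Z$, and it is rational if and only if $Z$ is.
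\end{lemma}

\begin{proof}
The complex $\Phi Z$ is an indecomposable summand of $\DD(\tau T)/H$, so it is rational or special by (F4). Since $\Phi$ is an equivalence, $N_{\tau t}(\Phi Z)=N_t(Z)$ for all slopes $t$. By (F5), these numbers determine the slope, the length and the kind of the curve.
\end{proof}

\section{Sliding a dot along a strand}

\begin{definition}
Let $e\in\{a,b,c\}$. An \textbf{$e$-system} on a complex $X$ is a sequence of endomorphisms $u_0,u_1,\dots$, where $u_n$ has bigrading $h^{-n}q^{-2n}$, such that $u_0$ is a homotopy equivalence and, for $n\geq1$,
\[
[d,u_n]=
\begin{cases}
e\,u_{n-1}&\text{if $n$ is odd,}\\
(H-e)\,u_{n-1}&\text{if $n$ is even.}
\end{cases}
\]
\end{definition}

If $X$ has an $e$-system, then $e\cdot\mathrm{id}_X$ is null-homotopic, by the equation for $n=1$.

\begin{proposition}\label{prop:system}
Let $T$ have connectivity $e$. Every summand of $\DD(T)$, or of $\DD(T)/H^m$, has an $e$-system.
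\end{proposition}

\begin{proof}
We first work on the cube of resolutions of a diagram of $T$. Travel along the strand that starts at $\ast$. Let $x_0,\dots,x_r$ be the dot endomorphisms on the successive edges. Then $x_0=0$, and each $x_j$ commutes with all saddle maps of the cube. Put $y_j=x_j$ for even $j$ and $y_j=H-x_j$ for odd $j$.

Consider the $j$th passage through a crossing, and let $\xi_j$ be the reverse of the saddle map at that crossing. In both resolutions, the edges $j-1$ and $j$ lie on different local arcs. So by the neck-cutting relation, both composites of the saddle with its reverse equal $x_{j-1}+x_j-H$. The saddle cobordism is connected, so also $x_{j-1}\xi_j=x_j\xi_j$. With the signs of the cube and a suitable overall sign on $\xi_j$, we obtain
\begin{equation}\label{eq:local}
[d,\xi_j]=y_j-y_{j-1},\qquad (y_{j-1}+y_j-H)\,\xi_j=0.
\end{equation}

Define
\[
u_n^{(j)}=\sum_{1\leq j_1<\dots<j_n\leq j}\xi_{j_1}\cdots\xi_{j_n},
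\]
with $u_0^{(j)}=1$ and $u_{-1}^{(j)}=0$. We claim that $[d,u_n^{(j)}]$ equals $y_ju_{n-1}^{(j)}$ for odd $n$ and $(H-y_j)u_{n-1}^{(j)}$ for even $n$.

This holds for $j=0$, because $y_0=0$. For the inductive step, abbreviate $u_n=u_n^{(j-1)}$, $u_n'=u_n^{(j)}$, $y=y_{j-1}$, $y'=y_j$ and $\xi=\xi_j$. Then $u_n'=u_n+u_{n-1}\xi$. For odd $n$, equation \eqref{eq:local} gives
\begin{align*}
[d,u_n']&=y\,u_{n-1}+(H-y)\,u_{n-2}\,\xi+(y'-y)\,u_{n-1}\\
&=y'(u_{n-1}+u_{n-2}\,\xi)=y'u'_{n-1}.
\end{align*}
For even $n$, it gives
\begin{align*}
[d,u_n']&=(H-y)\,u_{n-1}+y\,u_{n-2}\,\xi-(y'-y)\,u_{n-1}\\
&=(H-y')(u_{n-1}+u_{n-2}\,\xi)=(H-y')u'_{n-1}.
\end{align*}
This proves the claim.

Our strand passes through each of its self-crossings twice, and it meets each closed component an even number of times. It meets the other open strand an odd number of times exactly when the connectivity is $c$. So $r$ is odd exactly in that case, and $y_r=e$ in all three cases. Thus $(u_n^{(r)})_n$ is an $e$-system on the cube, with $u_0=1$.

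On the cone of a central element, the maps $(-1)^nu_n\oplus u_n$ form an $e$-system, again with $u_0=1$. Finally, suppose $i\colon Z\to X$ and $p\colon X\to Z$ are chain maps with $pi\simeq1$, and $(u_n)_n$ is an $e$-system on $X$ with $u_0=1$. Then $(pu_ni)_n$ is an $e$-system on $Z$.
\end{proof}

\section{Geography}

\subsection{Rational components}

\begin{proposition}\label{prop:perfect}
Let $Z$ be a non-zero minimal complex whose generators all lie in the idempotent $\bullet$. Then $Z$ has neither a $b$-system nor a $c$-system.
\end{proposition}

\begin{proof}
We regard $Z$ as a bounded complex of free graded modules over
\[
R=\bullet\B\bullet=\kk[b,c]/(bc).
\]
Let $\{e,e'\}=\{b,c\}$, so that $H-e=e'$ in $R$. The module $R/(e)$ has the free resolution
\[
F=\big[\cdots\xrightarrow{\;e\;}R\xrightarrow{\;e'\;}R\xrightarrow{\;e\;}R\big].
\]
An $e$-system on $Z$ is a chain map $F\to\operatorname{End}_R(Z)$ that sends the $n$th generator to $u_n$. Its adjoint is a chain map $F\otimes_RZ\to Z$ whose restriction to $F_0\otimes_R Z=Z$ is the equivalence $u_0$. Hence $Z$ is a direct summand of $F\otimes_RZ\simeq Z/eZ$ in the bounded derived category of finitely generated graded $R$-modules. Here $Z/eZ$ denotes the ordinary quotient.

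Now $Z/eZ$ is a complex over the principal ideal domain $R/(e)=\kk[e']$. So it is quasi-isomorphic to a sum of shifts of the modules $R/(e)$ and $R/(e,e'^n)$ with $n\geq1$. These modules are indecomposable. By the Krull--Schmidt property, $Z$ is a non-empty sum of shifts of such modules.

But each of them has infinite projective dimension. The minimal resolution of $R/(e)$ is $F$, and the first syzygy of $R/(e,e'^n)$ is $(e)\oplus(e'^n)\cong R/(e')\oplus R/(e)$. This contradicts the fact that $Z$ is a bounded complex of free modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $\rr_n(s)$ be a component of $\Khr(T)$. A twist permutes the connectivities of tangles and of slopes in the same way. So by Lemma~\ref{lem:twist}, we may assume that $s=0$. If $T$ has connectivity $e$, then $\rr_n(0)$ has an $e$-system by Proposition~\ref{prop:system}. By (F4) and Proposition~\ref{prop:perfect}, $e=a$, which is the connectivity of the slope $0$.
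\end{proof}

\subsection{Special components}

\begin{lemma}\label{lem:homotopy}
On $Z=\sps_{2n}(0)$, the element $b+c$ has a null-homotopy $\xi$ in which no entry starting or ending at a generator $\circ$ has an idempotent component.
\end{lemma}

\begin{proof}
Rescale the generators so that both rows are exactly as in \eqref{eq:row}. In each row, let $\xi$ reverse every arrow. Label the reverse of an arrow $b$ or $c$ by $1$, and the reverse of an arrow $S$ by $-S$.

At a generator $\bullet$, the two adjacent arrows contribute $b$ and $c$ to $d\xi+\xi d$. At a generator $\circ$, the adjacent arrow of the row contributes $-S^2=c$, and $b$ acts as zero there. The arrows labelled $a$ contribute nothing, since $aS=0=Sa$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $X$ be a complex on which $a$ is null-homotopic. If $Z=\sps_{2n}(0)$ is a summand of $X/H$, then a grading shift of $Z$ is a summand of $X$.
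\end{proposition}

\begin{proof}
Put $f=b+c$. Since $H\simeq f$ on $X$, we have $X/H\simeq X/f$. Choose chain maps $i\colon Z\to X/f$ and $p\colon X/f\to Z$ with $pi\simeq1$. Write $i=(i_1,i_0)$ and $p=(p_1,p_0)$ with respect to $X/f=X[1]\oplus X$. The chain map equations are
\[
[d,i_1]=0,\qquad[d,i_0]=-fi_1,\qquad[d,p_0]=0,\qquad[d,p_1]=fp_0.
\]
Let $\xi$ be the homotopy from Lemma~\ref{lem:homotopy}. Then $i'=i_0-i_1\xi$ and $p'=p_1-\xi p_0$ are closed, and
\begin{equation}\label{eq:pi}
pi=p'i_1+p_0i'+\xi\,p_0i_1+p_0i_1\,\xi.
\end{equation}

The first two terms on the right are grading-preserving chain maps $Z\to Z$, and each factors through a shift of $X$. Suppose that neither is invertible. Since $Z$ is minimal and indecomposable, its grading-preserving chain endomorphisms form a finite-dimensional local algebra. So $p'i_1+p_0i'$ is nilpotent.

Now reduce \eqref{eq:pi} modulo all paths of positive length in $\B$, and restrict to the generators $\circ$. The left-hand side becomes the identity, because $Z$ is minimal. The last two terms vanish by Lemma~\ref{lem:homotopy}. So the identity of a non-zero vector space is nilpotent, a contradiction. Hence one of the first two terms is invertible, which proves the claim.
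\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BN}]
The element $H$ is null-homotopic on $\DD(T)/H$. So $(\DD(T)/H^m)/H$ is a sum of two shifted copies of $\DD(T)/H$. Therefore every component of $X/H$ is, up to a shift, a component of $\Khr(T)$. By Theorem~\ref{thm:rational}, the rational ones have connectivity $e$.

Suppose $X/H$ has a special component $Z$ whose slope has connectivity $e$. By Lemma~\ref{lem:twist}, we may apply a twist and assume that this slope is $0$, so that $e=a$. By Proposition~\ref{prop:system}, $a$ is null-homotopic on $X$. By Proposition~\ref{prop:split}, a shift of $Z$ is a summand of $X$. Since $X$ is indecomposable, we are in case (1).
\end{proof}

\section{Rational closures}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By (F2), $\dim\Khr(T(s))=N_s(\DD(T)/H)$. By (F5), this equals $\sum_i\ell_i\Delta(s,s_i)$ plus twice the number of rational components of slope $s$. By Theorem~\ref{thm:rational}, there are no such components.
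\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skein}]
Let $T$ be the complement of a small ball around the crossing, or around the twist region. A slope $s$ has connectivity different from that of $T$ exactly when $T(s)$ is a knot. So Theorem~\ref{thm:norm} applies to all the closures in the statement. It expresses their ranks as values of the seminorm
\[
\|(p,q)\|=\sum_i\ell_i\,|pq_i-qp_i|,\qquad s_i=\tfrac{p_i}{q_i}.
\]

For the first claim, choose coordinates in which $K_\pm$ correspond to the vectors $(1,\pm1)$ and $K_\infty$ corresponds to $(1,0)$. Then $2\|(1,0)\|\leq\|(1,1)\|+\|(1,-1)\|$. For the second claim, the knots $K_n$ correspond to vectors in arithmetic progression, and a seminorm is convex along a line.
\end{proof}

\section{Winding numbers and mutation}

\subsection{Winding numbers from Euler characteristics}
Let $\gamma$ be a bigraded compact curve. Along its cyclic graph, the parity of the homological grading alternates, and so do the arrows of type $D$ and of type $S$. Orient $\gamma$ so that every arrow of type $D$ is traversed from even to odd homological grading.

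Let $w_a$ and $w_b$ be the signed sums of the exponents of $D_\circ$ and $D_\bullet$ along $\gamma$. An arrow counts positively if it is traversed forwards. Put $w_c=-w_a-w_b$. By (F3), the three mutations multiply a local system on $\gamma$ by $(-1)^{w_a}$, $(-1)^{w_b}$ and $(-1)^{w_c}$. They do not change the isomorphism type of an arc.

For a complex $X$, let $\chi(X)\in\Z[q^{\pm1}]\langle\bullet,\circ\rangle$ be its graded Euler characteristic, a homotopy invariant. Put
\[
\varepsilon_a=\bullet,\qquad\varepsilon_b=-\circ,\qquad\varepsilon_c=-\varepsilon_a-\varepsilon_b.
\]

\begin{lemma}\label{lem:derivative}
We have $\chi(\gamma_V)=\rk V\cdot\chi(\gamma)$ and
\[
\frac{d\chi(\gamma)}{dq}\Big|_{q=1}=-2\,(w_b\,\varepsilon_a-w_a\,\varepsilon_b).
\]
\end{lemma}

\begin{proof}
The first claim is clear. For the second, note that the arrows of type $D$ pair up the generators of $\gamma$. An arrow $D^k$ that starts in bigrading $h^iq^j$ contributes $(-1)^i(q^j-q^{j+2k})$ to the coefficient of its idempotent. The derivative of this at $q=1$ is $-2k(-1)^i$. The arrow is traversed forwards exactly when $i$ is even.
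\end{proof}

Write $[n]=1+q^4+\dots+q^{4n-4}$.

\begin{lemma}\label{lem:special}
Let $\{e,e',e''\}=\{a,b,c\}$. Let $Z$ be a special component of $\Khr(T)$ of length $2n$ whose slope has connectivity $e''$. Then
\[
\chi(Z)=(1-q^2)^2\,[n]\,v
\]
for some $v\in\Z[q^{\pm1}]\langle\bullet,\circ\rangle$ with $v|_{q=1}=\pm(\varepsilon_e-\varepsilon_{e'})$.
\end{lemma}

\begin{proof}
Up to a shift, the row \eqref{eq:row} has Euler characteristic
\[
(1-q^{4n})\Big({\circ}-\frac{q}{1+q^2}\,{\bullet}\Big).
\]
The two rows together contribute a further factor $1-q^2$. So for slope $0$, the formula holds with $v=(1+q^2){\circ}-q\,{\bullet}$, up to a unit. At $q=1$, this is $\varepsilon_c-\varepsilon_b$.

Twists act $\Z[q^{\pm1}]$-linearly on Euler characteristics. Up to an overall sign, adding a crossing on the right acts at $q=1$ by $\bullet\mapsto\circ-\bullet$ and $\circ\mapsto\circ$. This exchanges $\varepsilon_a$ with $\varepsilon_c$ and fixes $\varepsilon_b$, which is also how it permutes the connectivities. Similarly, adding a crossing at the bottom exchanges $\varepsilon_b$ with $\varepsilon_c$ and fixes $\varepsilon_a$, up to an overall sign. The general case now follows from Lemma~\ref{lem:twist}.
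\end{proof}

\subsection{Curves shared by two tangles}

\begin{proposition}\label{prop:shared}
Let $T_1$ and $T_2$ have different connectivities $e$ and $e'$, and let $e''$ be the third. Suppose that, up to grading shifts, $\gamma_V$ is an indecomposable compact summand of $\DD(T_1)$ and $\gamma_W$ is one of $\DD(T_2)/H^m$, with the same underlying curve $\gamma$.

Then $w_e=w_{e'}$. Moreover, $w_a$, $w_b$ and $w_c$ are all even, unless each of $\Khr(T_1)$ and $\Khr(T_2)$ has a component $\sps_{2n}(s)$ with $n$ odd and $s$ of connectivity $e''$.
\end{proposition}

\begin{proof}
If $\gamma_V$ or $\gamma_W$ is special, then all winding numbers vanish by Lemmas~\ref{lem:derivative} and~\ref{lem:special}. So we may assume that both are in case (2) of Theorem~\ref{thm:BN}.

\textbf{Step 1: the cones contain no rational component.}
For $U\in\{V,W\}$, let $\ell_U(s)$ be the total length of the components of $\gamma_U/H$ of slope $s$. Let $\rho_U(s)$ be the number of rational components among them. By (F5),
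\begin{equation}\label{eq:N}
N_s(\gamma_U/H)=\sum_t\ell_U(t)\,\Delta(s,t)+2\rho_U(s).
\end{equation}
On the other hand, up to a shift, $\Mor(A_s,\gamma_U/H)\cong\Mor(A_s/H,\gamma_U)$, and $A_s/H=\rr_1(s)$. So by (F1), the number $N_s(\gamma_U/H)/\rk U$ does not depend on $U$, unless $\gamma$ is parallel to $\rr_1(s)$. This exception occurs for at most one slope.

The sum in \eqref{eq:N} is a piecewise linear seminorm. Its values at all but finitely many slopes determine it, and it determines the coefficients $\ell_U(t)$. Hence
\begin{equation}\label{eq:lengths}
\ell_V(t)/\rk V=\ell_W(t)/\rk W\qquad\text{for all }t.
\end{equation}

Suppose $\gamma$ is not parallel to $\rr_1(s)$. Then \eqref{eq:N} and \eqref{eq:lengths} give $\rho_V(s)/\rk V=\rho_W(s)/\rk W$. If these numbers were positive, $s$ would have both connectivity $e$ and connectivity $e'$. So they vanish.

Suppose instead that $\gamma$ is parallel to $\rr_1(s)$. For $t\neq s$, we have $N_t(\gamma_U/H)=2\rk U\cdot\Delta(t,s)$, so all components of $\gamma_U/H$ have slope $s$. The arc of slope $s$ meets $\gamma$ essentially, so $H_\ast\Mor(A_s,\gamma_U)$ is non-zero and finite-dimensional. As $H$ acts nilpotently on it, $N_s(\gamma_U/H)>0$. By \eqref{eq:N}, $\rho_U(s)>0$ for both choices of $U$. This gives the same contradiction, so this case does not occur.

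\textbf{Step 2: all slopes have connectivity $e''$.}
By Step 1, all components of $\gamma_V/H$ and $\gamma_W/H$ are special. By \eqref{eq:lengths}, the same slopes occur in both cones. By Theorem~\ref{thm:BN}(2), these slopes have neither connectivity $e$ nor connectivity $e'$.

\textbf{Step 3: winding numbers.}
Fix $U$, and let the components of $\gamma_U/H$ have lengths $2n_i$. Up to a unit, $\chi(\gamma_U/H)=(1-q^2)\chi(\gamma_U)$. So Lemma~\ref{lem:special} gives
\begin{equation}\label{eq:chi}
\rk U\cdot\chi(\gamma)=(1-q^2)\sum_i[n_i]\,v_i,
\qquad v_i|_{q=1}=\pm(\varepsilon_e-\varepsilon_{e'}).
\end{equation}
Differentiate at $q=1$ and apply Lemma~\ref{lem:derivative}. It follows that $w_b\varepsilon_a-w_a\varepsilon_b$ is proportional to $\varepsilon_e-\varepsilon_{e'}$. For each of the three choices of $\{e,e'\}$, this says that $w_e=w_{e'}$.

Finally, suppose all $n_i$ are even for one choice of $U$. Then $1+q^4$ divides every $[n_i]$. By \eqref{eq:chi} and Gauss's lemma, $(1-q^2)(1+q^4)$ divides $\chi(\gamma)$ over $\Z$. The derivative of $\chi(\gamma)$ at $q=1$ is then divisible by $4$. By Lemma~\ref{lem:derivative}, $w_a$ and $w_b$ are even, and hence so is $w_c$.
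\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mutation}]
Put $X=\DD(T)$ and $Y=\DD(\mathrm{m}T')$. Let $X'$ be the complex of a mutant of $T$. By (F2), we need to compare the complexes $C=\Mor(Y,X)$ and $C'=\Mor(Y,X')$ over $\kk[H]$.

Fix $m\geq1$. Up to a shift, $C/H^m\cong\Mor(Y/H^m,X)$, and likewise for $C'$. All components of $Y/H^m$ are compact. The complex $X'$ is obtained from $X$ by multiplying the local system on each compact component $\gamma$ by a sign.

If $\gamma$ is not parallel to any component of $Y/H^m$, then by (F1) this sign does not affect the bigraded homology of the morphism space. If $\gamma$ is parallel to such a component, we apply Proposition~\ref{prop:shared} with $T_1=T$ and $T_2=\mathrm{m}T'$. Mirroring preserves connectivities and the lengths of special curves, so by hypothesis the sign is $+1$. Hence $C/H^m$ and $C'/H^m$ have isomorphic bigraded homology for every $m$.

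It remains to see that these groups determine the module $H_\ast(C)$. Taking $m$ large gives its bigraded dimension. In homological grading $i$, the homology of $C/H^m$ is an extension of the kernel of $H^m$ on $H^{i+1}(C)$ by the cokernel of $H^m$ on $H^i(C)$. By descending induction on $i$, we recover the rank of $H^m$ on every bigraded piece. These ranks determine a finitely generated graded $\kk[H]$-module.

So $H_\ast(C)\cong H_\ast(C')$ as bigraded $\kk[H]$-modules. Since $\kk[H]$ is a principal ideal domain, $C$ and $C'$ are homotopy equivalent. The statement about unreduced Khovanov homology follows from (F2).
\end{proof}

\end{document}
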